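\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\mathsf{T}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\V}[1]{{\boldsymbol{#1}}}
\newcommand{\M}[1]{{\mathbf{#1}}}
\newcommand{\Spc}[1]{{\mathcal{#1}}}
\newcommand{\Op}[1]{{\mathrm{#1}}}
\newcommand{\Lop}{\Op L}
\newcommand{\HL}{\Spc H_{\Lop}}
\newcommand{\HLd}{\Spc H'_{\Lop}}
\newcommand{\Hphi}{\Spc H_{\Lop,\V\phi}}
\newcommand{\Aphi}{\Op A_{\V\phi}}
\newcommand{\Gram}{\widetilde{\M G}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Generalized Splines as MMSE Estimators:\\
A Short Proof by Conditioning the Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
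\maketitle

\begin{abstract}
A recent theorem of Unser identifies the minimum-mean-square-error (MMSE) estimator of a
generalized Gaussian process, given finitely many noisy linear measurements, with a
generalized smoothing spline under boundary conditions. We derive the full theorem from one
cancellation: a suitable combination of the signal and of the noise is uncorrelated with the
data. After conditioning, this says that the posterior mean is a spline whose coefficients
are the rescaled posterior means of the noise. The measurement equation, conditioned in turn,
is the optimality condition of the spline. The argument uses neither a representer theorem
nor the Gaussian conditioning formula, and it needs no separate treatment of the null space.
Unlike the shortest classical proof, it does not require the estimator to be known in advance
or the covariance of the data to be computed. A variant covers exact measurements, with no
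assumption of linear independence.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{Sec:Introduction}

Under a Gaussian model, the posterior mean of a signal minimizes a quadratic cost. In finite
dimensions, one can see why without computing either the mean or the minimizer. Let
$\V Y=\M H\V X+\V\epsilon$, where $\V X\sim\Spc N(\V 0,(\M L^\Tr\M L)^{-1})$ and
$\V\epsilon\sim\Spc N(\V 0,\sigma^2\M I)$ are independent. Half the gradient of the cost
$\|\V Y-\M H\M x\|_2^2+\lambda\|\M L\M x\|_2^2$, taken at the true signal $\M x=\V X$, is
\begin{align}
\label{Eq:Template}
\V Z=\lambda\M L^\Tr\M L\V X-\M H^\Tr\V\epsilon,
\qquad\mbox{with}\qquad
\Exp\{\V Z\V Y^\Tr\}=(\lambda-\sigma^2)\M H^\Tr .
\end{align}
For $\lambda=\sigma^2$, this gradient is independent of the data, so its conditional mean is
zero. Being affine in $\M x$, the gradient therefore vanishes at $\Exp\{\V X|\V Y\}$.

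In the continuum, the equivalence goes back to Kimeldorf and Wahba
\cite{Kimeldorf1970,Kimeldorf1971,Wahba1990}, and to the Hilbert-space treatment of estimation
by Parzen, Weinert and Kailath \cite{Parzen1961,Weinert1974}. Unser
\cite[Theorem~5.3]{UnserGGP} has extended it to signals that are generalized functions, to
arbitrary continuous measurements, and to whitening operators $\Lop$ with a non-trivial null
space. His proof projects the problem onto a non-degenerate one. It then obtains the estimator
from the conditioning formula for Gaussian vectors, obtains the spline from the representer
theory of \cite{UnserII}, and compares the two expressions.

Our purpose is to prove that theorem by the mechanism of \eqref{Eq:Template}. The realizations
of the process generally lie outside the native space, where the cost has no gradient. The
components of $\V Z$ nevertheless survive as scalar random variables, and this is enough. The
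idea of working with variables that are orthogonal to the data is borrowed from the
complementary models of control theory \cite{Weinert1981,Adams1984}. The expression of the
coefficients as posterior means is known from the work of Csat\'o and Opper \cite{Csato2002}.
What we contribute is the economy of the resulting proof, in two settings.

\begin{enumerate}
\item {\em Noisy measurements} (Theorem \ref{Theo:MMSE}). We obtain
\cite[Theorem~5.3]{UnserGGP}, and hence its special case \cite[Theorem~5.1]{UnserGGP}, from
one scalar covariance, two conditional expectations, and the expansion of a square. A matrix
appears only at the end, to put the answer in closed form.
\item {\em Exact measurements} (Theorem \ref{Theo:Exact}). We obtain
\cite[Remark~5.4 and Corollary~5.5]{UnserGGP} without their hypotheses of invertibility and
linear independence, and without a change of coordinates.
\end{enumerate}

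Section \ref{Sec:Preliminaries} defines the objects that occur in the statement and proves the
few properties of them that we use. Section \ref{Sec:MMSE} contains the two theorems. In
Section \ref{Sec:Link}, we compare the argument with the earlier ones.

\section{Preliminaries}
\label{Sec:Preliminaries}

\subsection{Native Spaces and Gram Operators}
\label{Sec:Native}

All spaces are real. As in \cite{UnserI,UnserII,UnserGGP}, $\Spc S$ is a nuclear space of test
functions, $\Spc S'$ is its dual, and $\Lop$ is a $\V p$-admissible operator. The estimation
problem is posed on the {\em native space} $\HL$. This is a Hilbert space, continuously
embedded in $\Spc S'$, with the norm
\begin{align}
\label{Eq:Norm}
\|f\|^2_{\HL}=\|\Lop f\|^2_{L_2}+\sum_{n=1}^{N_0}|\langle\phi_n,f\rangle|^2 .
\end{align}
The null space of $\Lop:\HL\to L_2$ is $\Spc N_{\V p}={\rm span}\{p_n\}_{n=1}^{N_0}$, and the
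boundary functionals $\phi_n\in\HLd$ satisfy $\langle\phi_m,p_n\rangle=\delta_{m,n}$. The case
$N_0=0$ is allowed. We write the duality pairing in either order and set
$\V\nu(f)=(\langle\nu_m,f\rangle)_m$ for any finite family $\V\nu$ in $\HLd$.

We use nothing about $\HL$ beyond this description. By \eqref{Eq:Norm}, the closed subspace
\begin{align*}
\Hphi=\{f\in\HL:\V\phi(f)=\V 0\}
\end{align*}
is a Hilbert space for the norm $\|\Lop\cdot\|_{L_2}$. The Riesz representation theorem thus
justifies the next definition.

\begin{definition}[Gram operator]
\label{Def:Gram}
For $\nu\in\HLd$, let $\Aphi\nu$ be the unique element of $\Hphi$ such that
\begin{align}
\label{Eq:Green}
\langle\Lop\Aphi\nu,\Lop h\rangle_{L_2}=\langle\nu,h\rangle
\qquad\mbox{for all }h\in\Hphi .
\end{align}
\end{definition}

The choice $h=\Aphi\varphi$ gives the first of the relations
\begin{align}
\label{Eq:Form}
\langle\nu,\Aphi\varphi\rangle=\langle\Lop\Aphi\nu,\Lop\Aphi\varphi\rangle_{L_2},
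\qquad
\|\Lop\Aphi\nu\|_{L_2}\le\|\nu\|_{\HLd},
\end{align}
and the second follows by taking $\varphi=\nu$. The form $\langle\Aphi\nu,\varphi\rangle$ is
therefore symmetric, positive semi-definite, and continuous on $\HLd\times\HLd$.

\begin{remark}[Agreement with \cite{UnserGGP}]
\label{Rem:Agreement}
The covariance operator of \cite{UnserGGP} is written as
$\Op P^\ast_{\V\phi}\Op A\Op P_{\V\phi}$, with
$\Op P_{\V\phi}\nu=\nu-\sum_n\langle\nu,p_n\rangle\phi_n$ and
$\Op P^\ast_{\V\phi}f=f-\sum_n\langle\phi_n,f\rangle p_n$. Here, $\Op A$ is the conditional
inverse of $\Lop^\ast\Lop$ that enters the definition of admissibility
\cite[Section~2.3]{UnserII}. It sends a functional $\mu$ that annihilates $\Spc N_{\V p}$ to a
solution $w\in\HL$ of $\Lop^\ast\Lop w=\mu$, which matters only modulo $\Spc N_{\V p}$. Take
$\mu=\Op P_{\V\phi}\nu$ and $u=\Op P^\ast_{\V\phi}w$. Then $u\in\Hphi$ and $\Lop u=\Lop w$, so
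that
$\langle\Lop u,\Lop h\rangle_{L_2}=\langle\mu,h\rangle=\langle\nu,h\rangle$ for $h\in\Hphi$.
Hence $u=\Aphi\nu$, and the two definitions agree.
\end{remark}

\subsection{Gaussian Processes Acting on $\HLd$}
\label{Sec:GGP}

A {\em generalized Gaussian process} (GGP) $G\sim\Spc N(0,\Aphi)$ is a random element of
$\Spc S'$ whose observations $G(\varphi)$, $\varphi\in\Spc S$, are centered and jointly
Gaussian, with covariance $\langle\Aphi\varphi,\psi\rangle$. The theorem takes such a process
as given; its existence is classical \cite{Gelfand1964}. We need two facts about Gaussian
variables, both of which can be read off their characteristic functions. Zero variances are
permitted.
\begin{enumerate}
\item[(G1)] A mean-square limit of centered Gaussian variables is centered and Gaussian.
\item[(G2)] If $(Z,\V Y)$ is a centered Gaussian vector with $\Exp\{ZY_m\}=0$ for all $m$, then
$Z$ is independent of $\V Y$. In particular, $\Exp\{Z|\V Y\}=0$.
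\end{enumerate}
The first serves only to give a meaning to measurements that are not test functions.

\begin{proposition}[Extension of the process]
\label{Prop:Extension}
Let $G\sim\Spc N(0,\Aphi)$ and $\V\epsilon\sim\Spc N(\V 0,\sigma^2\M I)$ be independent. The
map $\varphi\mapsto G(\varphi)$ has a unique continuous linear extension from $\HLd$ to the
square-integrable random variables. The $G(\varphi)$ and the $\epsilon_m$ are centered and
jointly Gaussian and, for all $\nu,\varphi\in\HLd$,
\begin{align}
\label{Eq:Cov}
\Exp\{G(\nu)G(\varphi)\}=\langle\Aphi\nu,\varphi\rangle,
\qquad
\Exp\{G(\varphi)\epsilon_m\}=0 .
\end{align}
\end{proposition}

\begin{proof}
An element of $\HL\subset\Spc S'$ that vanishes on all test functions is zero, so $\Spc S$ is
dense in $\HLd$. On $\Spc S$, \eqref{Eq:Form} gives
$\Exp\{G(\varphi)^2\}\le\|\varphi\|^2_{\HLd}$. The map therefore extends uniquely, and
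\eqref{Eq:Cov} passes to the limit. By (G1), every linear combination
$G(\varphi)+\M b^\Tr\V\epsilon$ is centered and Gaussian.
\end{proof}

\section{MMSE Estimation by Generalized Splines}
\label{Sec:MMSE}

The MMSE estimator of a square-integrable variable, among all measurable functions of the data
$\V Y$, is its conditional expectation given $\V Y$. Identities between conditional
expectations are understood to hold almost surely. For measurement functionals
$\nu_1,\dots,\nu_M\in\HLd$ and coefficients $\M a\in\R^M$, we write
\begin{align*}
u_m=\Aphi\nu_m,
\qquad
g_{\M a}=\sum_{m=1}^M a_mu_m\in\Hphi .
\end{align*}
With this notation, \eqref{Eq:Green} reads
\begin{align}
\label{Eq:GreenSpline}
\langle\Lop g_{\M a},\Lop h\rangle_{L_2}=\M a^\Tr\V\nu(h)
\qquad\mbox{for all }h\in\Hphi .
\end{align}

\subsection{Estimation from Noisy Measurements}

\begin{theorem}[Splines as MMSE estimators {\cite[Theorem~5.3]{UnserGGP}}]
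\label{Theo:MMSE}
Assume the following.
\begin{itemize}
\item The signal is a GGP $G\sim\Spc N(0,\Aphi)$.
\item The data are $Y_m=G(\nu_m)+\epsilon_m$, $m=1,\dots,M$, with arbitrary $\nu_m\in\HLd$.
\item The noise $\V\epsilon\sim\Spc N(\V 0,\sigma^2\M I)$ is independent of $G$, and
$\lambda=\sigma^2>0$.
\end{itemize}
Then, for every $\M y\in\R^M$, the cost
\begin{align*}
J_{\M y}(g)=\|\M y-\V\nu(g)\|_2^2+\lambda\|\Lop g\|^2_{L_2}
\end{align*}
has a unique minimizer among the $g\in\HL$ with $\V\phi(g)=\V 0$; namely,
\begin{align}
\label{Eq:Spline}
\tilde g_\lambda=\sum_{m=1}^M a_m\Aphi\nu_m,
\qquad
\M a=(\Gram+\lambda\M I)^{-1}\M y,
\qquad
[\Gram]_{m,n}=\langle\Aphi\nu_m,\nu_n\rangle .
\end{align}
For every $\varphi\in\HLd$, the MMSE estimator of $G(\varphi)$ is
\begin{align*}
\Exp\{G(\varphi)|\V Y=\M y\}=\langle\tilde g_\lambda,\varphi\rangle .
\end{align*}
\end{theorem}

\begin{proof}
\emph{Step 1: the posterior mean is a spline}: Fix $\varphi\in\HLd$ and let
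\begin{align}
\label{Eq:Z}
Z=\lambda G(\varphi)-\sum_{n=1}^M\langle u_n,\varphi\rangle\,\epsilon_n .
\end{align}
By \eqref{Eq:Cov},
$\Exp\{ZY_m\}=\lambda\langle u_m,\varphi\rangle-\sigma^2\langle u_m,\varphi\rangle=0$ for every
$m$. Hence $\Exp\{Z|\V Y\}=0$ by (G2), which is to say that
\begin{align}
\label{Eq:Key}
\Exp\{G(\varphi)|\V Y\}=\langle g_{\hat{\M a}},\varphi\rangle
\qquad\mbox{with}\qquad
\hat{\M a}=\lambda^{-1}\Exp\{\V\epsilon|\V Y\}.
\end{align}

\medskip
\emph{Step 2: its residual}: We condition $Y_m=G(\nu_m)+\epsilon_m$ on $\V Y$ and apply
\eqref{Eq:Key} with $\varphi=\nu_m$. This shows that the pair $(\M y,\M a)=(\V Y,\hat{\M a})$
almost surely satisfies
\begin{align}
\label{Eq:Residual}
\M y=\V\nu(g_{\M a})+\lambda\M a .
\end{align}

\medskip
\emph{Step 3: its minimality}: For any pair that satisfies \eqref{Eq:Residual} and any
$h\in\Hphi$,
\begin{align*}
J_{\M y}(g_{\M a}+h)
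&=\|\lambda\M a-\V\nu(h)\|_2^2+\lambda\|\Lop g_{\M a}+\Lop h\|^2_{L_2}\\
&=J_{\M y}(g_{\M a})+\|\V\nu(h)\|_2^2+\lambda\|\Lop h\|^2_{L_2},
\end{align*}
because the two cross terms cancel by \eqref{Eq:GreenSpline}. Since $\|\Lop\cdot\|_{L_2}$ is a
norm on $\Hphi$, the unique minimizer is $g_{\M a}$. This proves the equivalence.

As for the closed form, \eqref{Eq:Residual} is the system $(\Gram+\lambda\M I)\M a=\M y$. The
matrix $\Gram$ is symmetric and positive semi-definite by \eqref{Eq:Form}, so the system has
exactly one solution for every $\M y$. This gives \eqref{Eq:Spline}.
\end{proof}

The variable \eqref{Eq:Z} is the continuous-domain version of \eqref{Eq:Template}. For
$h\in\Hphi$ and $\varphi=\Lop^\ast\Lop h$, \eqref{Eq:Green} gives
$\langle u_n,\varphi\rangle=\langle\nu_n,h\rangle$, so that
$Z=\lambda G(\Lop^\ast\Lop h)-\V\nu(h)^\Tr\V\epsilon$. This is the expression of half the
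derivative of $J_{\V Y}$ in the direction $h$, with the process substituted for the argument.

For a Brownian motion $B$ sampled at $t_1,\dots,t_M\ge0$, for instance, Step 1 is the
observation that $\sigma^2B(t)-\sum_n\min(t,t_n)\epsilon_n$ is independent of the noisy samples
for every $t\ge 0$. The posterior mean is thus a combination of the functions $\min(\cdot,t_n)$,
which is a piecewise-linear spline that vanishes at the origin.

\subsection{Estimation from Exact Measurements}

Without noise, the coefficients can no longer be read off $\V\epsilon$. A factorization of
linear maps supplies them instead, and the rest of the argument follows the same course.

\begin{theorem}[Splines as MMSE interpolators]
\label{Theo:Exact}
Let $G\sim\Spc N(0,\Aphi)$ and $Y_m=G(\nu_m)$, with arbitrary $\nu_1,\dots,\nu_M\in\HLd$. Then,
$\V Y$ lies almost surely in the range of $\Gram$. For every $\M y$ in that range, the problem
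\begin{align}
\label{Eq:Interpolation}
\min_{g\in\HL}\|\Lop g\|_{L_2}
\quad\mbox{s.t.}\quad\V\nu(g)=\M y\ \mbox{ and }\ \V\phi(g)=\V 0
\end{align}
has a unique solution $g_0$, which equals $g_{\M a}$ for any $\M a$ with $\Gram\M a=\M y$.
Moreover, $\Exp\{G(\varphi)|\V Y=\M y\}=\langle g_0,\varphi\rangle$ for every
$\varphi\in\HLd$. If all the $\phi_n$ belong to ${\rm span}\{\nu_m\}_{m=1}^M$, the constraint
$\V\phi(g)=\V 0$ can be omitted.
\end{theorem}

\begin{proof}
\emph{Posterior mean}: Let $\M c(\varphi)=(\langle u_m,\varphi\rangle)_m\in\R^M$. If
$\M c(\varphi)=\V 0$, then $\Exp\{G(\varphi)|\V Y\}=0$ by \eqref{Eq:Cov} and (G2). The linear
map $\varphi\mapsto\Exp\{G(\varphi)|\V Y\}$ therefore factors through $\M c$. We extend the
factor linearly from the range of $\M c$ to $\R^M$ and denote by $\hat a_m$ the image of the
$m$th unit vector, which is a function of $\V Y$. Then,
\begin{align*}
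\Exp\{G(\varphi)|\V Y\}=\hat{\M a}^\Tr\M c(\varphi)=\langle g_{\hat{\M a}},\varphi\rangle .
\end{align*}
The choices $\varphi=\nu_m$ give $\V Y=\V\nu(g_{\hat{\M a}})=\Gram\hat{\M a}$ almost surely.

\medskip
\emph{Minimality}: If $\Gram\M a=\M y$, the feasible points of \eqref{Eq:Interpolation} are the
$g_{\M a}+h$ with $h\in\Hphi$ and $\V\nu(h)=\V 0$. For these, \eqref{Eq:GreenSpline} gives
$\|\Lop(g_{\M a}+h)\|^2_{L_2}=\|\Lop g_{\M a}\|^2_{L_2}+\|\Lop h\|^2_{L_2}$. Hence $g_{\M a}$
is the unique solution.

\medskip
\emph{Boundary conditions}: If the $\phi_n$ are linear combinations of the $\nu_m$, then
$\V\nu(g)=\M y=\V\nu(g_0)$ implies that $\V\phi(g)=\V\phi(g_0)=\V 0$.
\end{proof}

\section{Link with the Earlier Proofs}
\label{Sec:Link}

\subsection{Closed Forms and Projections}

The usual proof computes the posterior mean and the minimizer separately and finds the same
formula twice. This is the route of \cite{UnserGGP} and of the expositions
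\cite{Rasmussen2006,Guo2026}. A geometric version transports an orthogonal projection through
the isometry between the Gaussian space and the reproducing-kernel Hilbert space
\cite{Parzen1961,Weinert1974,Kanagawa2025}; noise is then handled by passing to a second,
regularized kernel. The recent derivation in \cite{Lee2026} splits the prior into a
finite-dimensional part and an independent remainder, and applies Bayes' formula to the former.

The shortest classical argument that we know is a direct verification, and it is the fair
point of comparison. One starts from the candidate \eqref{Eq:Spline} and checks that
$\M K=\Gram+\lambda\M I$ is invertible. One computes the covariance of $\V Y$ and finds that it
equals $\M K$. It follows that $G(\varphi)-\M c(\varphi)^\Tr\M K^{-1}\V Y$ is uncorrelated with
$\V Y$, so that (G2) applies. A separate calculation shows that the candidate satisfies
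\eqref{Eq:Residual}, and Step 3 concludes.

We retain (G2) and Step 3, which is the standard Pythagorean argument of spline theory
\cite{deBoor1966}. The candidate, the covariance of the data, and the inverse are no longer
needed for the equivalence, as summarized in Table \ref{Tab:Comparison}. The reason is that
the classical proof makes $G(\varphi)$ orthogonal to $\V Y$ by subtracting a combination of the
{\em data}, whose weights solve a linear system. In \eqref{Eq:Z}, we subtract a combination of
the {\em noise}, whose weights can be written down at once because its components are
independent. The direct verification is itself brief, so the saving over it lies in the
ingredients more than in the number of lines.

\begin{table}[t]
\caption{Ingredients used to identify the posterior mean with the minimizer. A dash means that
the work is done inside one of the results quoted by that proof.}
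\label{Tab:Comparison}
\centering
\vspace{1ex}
\begin{tabular}{lccc}
\hline
Ingredient & \cite{UnserGGP} & Verification & This paper\\
\hline
Reduction to a trivial null space & yes & no & no\\
Representer theorem & yes & no & no\\
Gaussian conditioning formula & yes & no & no\\
Estimator known in advance & no & yes & no\\
Covariance matrix of the data & yes & yes & no\\
Matrix inverse & yes & yes & no\\
Independence from zero correlation & -- & yes & yes\\
Expansion of the cost & -- & yes & yes\\
\hline
\end{tabular}
\end{table}

\subsection{Complementary Models and Integration by Parts}

The closest precedent for Step 1 is the method of complementary models, which Weinert and
Desai introduced for state-space smoothing \cite{Weinert1981} and which Adams, Willsky and Levy
extended to boundary-value processes \cite{Adams1984}; see also the treatment of dual bases in
\cite{Kailath2000}. The variables \eqref{Eq:Z} are the complementary process of the present
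model, and we claim no novelty for their orthogonality to the data. That method goes on to show
that the data and the complementary process together determine the underlying noises, and it
inverts this relation. Here, the orthogonality alone suffices.

For point evaluations, \eqref{Eq:Key} is also the Gaussian-noise case of
\cite[Lemma~1]{Csato2002}. That lemma holds for general likelihoods and is proved with Bayes'
formula and Gaussian integration by parts. In the Gaussian case, the cancellation in Step 1
replaces both tools and requires no density.

\section{Conclusion}

The optimality of generalized splines rests on the fact that the first variation of their
cost, evaluated on the process, is independent of the data when $\lambda=\sigma^2$. This one
fact yields the form of the estimator, and the conditioned measurement equation then yields its
variational characterization. The null space and the boundary conditions enter only through
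the space $\Hphi$ on which the Riesz theorem is applied, which is why they add nothing to the
length of the proof.

\end{document}
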